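\documentclass[aip,prl,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Optically controllable photonic structures with zero absorption and no gain at any frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the refractive index of an atomic medium can be optically patterned so that, at every point, absorption vanishes at the probe frequency and there is no gain at any frequency. Such structures cannot lase, whatever their size or geometry. By contrast, we find that the known zero-absorption Bragg reflector with matched transitions lases before its reflectivity reaches 99.3\%. We derive a sharp limit on gain-free index modulation for given line strength and linewidth, and show that our scheme attains it. Estimates are given for a level model of Er$^{3+}$:YAG.
\end{abstract}
\maketitle

Close to an atomic resonance the susceptibility $\chi=\chi'+i\chi''$ is large and easily changed by light, which makes resonant media natural candidates for reconfigurable mirrors and photonic crystals. The obstacle is that a single line absorbs as strongly as it refracts. An inverted line can cancel this absorption at one frequency, but it usually leaves gain at others. In a structure built to reflect light, that gain is supplied with feedback.

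For uniform media, an enhanced index without absorption has been proposed using atomic coherence,\cite{Scully,Fleischhauer} pairs of Raman resonances,\cite{Yavuz} and mixtures of absorbing and amplifying species.\cite{Fleischhauer,Anant} It has been observed in Rb vapor.\cite{Zibrov,Proite} O'Brien \emph{et al.}\cite{OARK} showed that unequal resonances can give such a transparent point without amplification next to it, and Kuznetsova \emph{et al.}\cite{Kuznetsova} extended this to four-wave mixing. General limits on the index of passive media follow from causality and sum rules.\cite{Skaar,Shim} They are expressed through bandwidth or dispersion, whereas in a dense resonant medium the limiting quantity is the linewidth.

A photonic structure is more demanding, because transparency must survive while the index varies. Gratings based on electromagnetically induced transparency\cite{Artoni} keep a small residual absorption. Yavuz and Sikes\cite{Sikes} proposed a Bragg reflector in which a control intensity sets the strengths of two Raman lines. O'Brien and Kocharovskaya\cite{OK} obtained zero absorption at every point by Stark shifting the middle level of a ladder with matched transitions. In the last two schemes the transparent frequency borders a band of gain, and Ref.~\onlinecite{OK} argued that the alternation of gain and loss in space prevents instability. We show here that it does not, and we give two schemes that remove the gain altogether. The first reaches the largest modulation that a gain-free medium of Lorentzian lines can have. The second uses level shifts alone, with the fewest lines possible. Throughout we use the weak-probe model of Ref.~\onlinecite{OK} and consider stationary structures.

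We begin with a ladder 1-2-3 whose two transitions both interact with the probe. One is absorbing (label $a$) and the other is inverted (label $b$), in either order. At a detuning $\Delta=\omega-\omega_p$ from the working frequency $\omega_p$,
\begin{equation}
\chi(\Delta)=\frac{a}{x_a-\Delta-i\gamma_a}-\frac{b}{x_b-\Delta-i\gamma_b}.
\label{two}
\end{equation}
Here $x_{a,b}$ are the line centers measured from $\omega_p$, and $\gamma_{a,b}$ are the decoherence rates. The strengths $a,b>0$ equal $K\gamma^{\rm rad}_{ij}|\rho_i-\rho_j|$ for the respective transitions, where $\gamma^{\rm rad}_{ij}$ is the radiative rate, $\rho_i$ are the populations, and $K=3N\lambda^3/8\pi^2$ for atomic density $N$ and wavelength $\lambda$. The widths and the separation $D=x_a-x_b\neq0$ are arbitrary. We require
\begin{equation}
\chi''(0)=0,\qquad \chi''(\Delta)\ge0\ \text{ for all real }\Delta .
\label{goal}
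\end{equation}

Over a common denominator, the numerator of $\chi''$ is a quadratic in $\Delta$. Hence Eq.~(\ref{goal}) holds exactly when its linear and constant terms vanish and $a\gamma_a>b\gamma_b$. In that case
\begin{equation}
\chi''=\frac{(a\gamma_a-b\gamma_b)\,\Delta^2}{[(x_a-\Delta)^2+\gamma_a^2][(x_b-\Delta)^2+\gamma_b^2]}.
\label{square}
\end{equation}
The linear term vanishes when
\begin{equation}
x_a=a\gamma_a t,\quad x_b=b\gamma_b t,\quad t=\frac{D}{a\gamma_a-b\gamma_b},
\label{freq}
\end{equation}
which only fixes the probe frequency. The constant term then vanishes when $a\gamma_b-b\gamma_a=ab\,t^2(a\gamma_a-b\gamma_b)$, that is,
\begin{equation}
\frac ab+\frac ba=\frac{D^2+\gamma_a^2+\gamma_b^2}{\gamma_a\gamma_b}.
\label{match}
\end{equation}
The right side exceeds $\gamma_a/\gamma_b+\gamma_b/\gamma_a$. Therefore a root $a/b>1$ always exists and satisfies $a\gamma_a>b\gamma_b$, while the other root does not. A single adjustment of the pumping thus replaces the matching of widths, strengths and frequencies needed in Ref.~\onlinecite{OK}.

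At $\Delta=0$ the two lines contribute $\pm G$ to $\chi''$, where
\[
G=\frac{a}{\gamma_a(1+a^2t^2)}=\frac{ab\,(a\gamma_a-b\gamma_b)}{\gamma_a\gamma_b\,(a^2-b^2)}.
\]
Their real parts add up to $G(x_a/\gamma_a-x_b/\gamma_b)=G(a-b)t$, so that
\begin{equation}
\chi(0)=\chi_0\equiv\frac{ab}{a+b}\,\frac{D}{\gamma_a\gamma_b}.
\label{chi0}
\end{equation}
Equations (\ref{square})--(\ref{chi0}) give in closed form all two-line profiles of the type considered in Refs.~\onlinecite{OARK,Kuznetsova}. They also show how such a profile cannot be modulated. For fixed strengths and widths, Eq.~(\ref{match}) fixes $|D|$ and Eq.~(\ref{chi0}) then fixes $|\chi_0|$. No shifting of two lines can vary the index continuously while preserving Eq.~(\ref{goal}).

We therefore leave the lines in place and scale both strengths together, as was done for matched Raman lines in Ref.~\onlinecite{Sikes}. The ratio $a/b$ must stay constant even where the control saturates the atoms, and this can be ensured as follows. Let uniform incoherent pumping and relaxation act on a set of levels that includes the ladder and one more level, 4. Let their unique steady state $\bar\rho_j$ satisfy Eq.~(\ref{match}), and call its susceptibility $\bar\chi(\Delta)$. We add a shelving level 0 that exchanges population with level 4 only. Neither 0 nor 4 interacts with the probe. Control fields set the rates $W_{\rm in}({\bf r})$ for $0\to4$ and $W_{\rm out}({\bf r})$ for $4\to0$, by optical pumping through short-lived auxiliary states. They do not couple to levels 1, 2 or 3, so they neither shift nor broaden the probe lines.

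In the steady state, the rate equation for level 0 reads $W_{\rm in}\rho_0=W_{\rm out}\rho_4$. These two terms then cancel in the equation for level 4. The populations with $j\ne0$ thus obey the same homogeneous equations as without the control. It follows that $\rho_j=f\bar\rho_j$ and $\rho_0=1-f$, and
\begin{equation}
\chi({\bf r},\Delta)=f({\bf r})\,\bar\chi(\Delta),\qquad
f=\frac{W_{\rm in}}{W_{\rm in}+\bar\rho_4W_{\rm out}}.
\label{pattern}
\end{equation}
Equation (\ref{goal}) now holds at every point, for any control pattern in one, two or three dimensions. For example, two standing waves with $W_{\rm in}=W\cos^2kz$ and $\bar\rho_4W_{\rm out}=W\sin^2kz$ give $\chi(z,0)=\chi_0\cos^2kz$.

The depth is doubled if the shelf is replaced by a second set of levels with a mirror-image ladder, $x_{a,b}\to-x_{a,b}$, again joined to the first set by a single link. The same argument gives the two ladders weights $f$ and $1-f$. Each satisfies Eq.~(\ref{goal}), and their sum has
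\begin{equation}
\chi({\bf r},0)=[2f({\bf r})-1]\,\chi_0 .
\label{twosided}
\end{equation}

Any finite structure obeying Eq.~(\ref{goal}) is stable. To prove this, write $\epsilon=n^2({\bf r})+\chi$, where the real background index $n$ may include facets or a surrounding cavity. Since $\chi$ is analytic and decays in the upper half of the $\Delta$ plane, the Poisson formula gives $\chi''>0$ there, except at positions where $\chi\equiv0$. A growing mode has ${\rm Re}\,\omega>0$ and ${\rm Im}\,\omega>0$, and its outgoing field decays at large distances. Multiplying the wave equation by ${\bf E}^*$ and integrating by parts gives
\begin{equation}
\frac{c^2}{\omega^2}\int|\nabla\times{\bf E}|^2dV=\int\epsilon\,|{\bf E}|^2dV .
\end{equation}
The imaginary part of the right side is nonnegative, while ${\rm Im}\,\omega^{-2}<0$. Hence $\nabla\times{\bf E}=0$, and the wave equation gives $\epsilon{\bf E}=0$. As $\epsilon$ vanishes nowhere, ${\bf E}=0$.

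At real frequencies the absorbed power is proportional to $\int\chi''|{\bf E}|^2dV$. A grating therefore has $R+T\le1$ at all frequencies and $R+T=1$ at $\omega_p$. For the profile $\chi_0\cos^2kz$ at the Bragg condition, coupled-wave theory\cite{Kogelnik} gives $R=\tanh^2(k\chi_0L/8\bar n^2)$, where $L$ is the length and $\bar n^2=n^2+\chi_0/2$. The reflectivity can be brought arbitrarily close to one without loss of stability.

Small errors need not bring the gain back. Suppose that they multiply each of the two Lorentzians in $\chi''$ by a factor between $1-\varepsilon$ and $1+\varepsilon$. Lowering $b$ by the factor $(1-\varepsilon)/(1+\varepsilon)$ then keeps $\chi''\ge0$ everywhere, at the cost of a residual absorption $\chi''(0)\le4\varepsilon G$.

It is not enough for the gain to vanish on average. The matched ladder of Ref.~\onlinecite{OK} has $a=b=A$, equal widths $\gamma$, and $x_a=-x_b=\delta_0\cos2kz$. Equation (\ref{two}) becomes
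\begin{equation}
\chi=\frac{2A}{\delta_0}\,\frac{\cos2kz}{\cos^22kz+s^2},\qquad s=\frac{\gamma-i\Delta}{\delta_0}.
\end{equation}
Its spatial mean is indeed zero at every frequency. However, its Fourier coefficients at $e^{\pm2ikz}$ equal $(2A/\delta_0)F(s)$, where
\[
F(s)=1-(1+s^{-2})^{-1/2},\qquad {\rm Re}\,s>0,
\]
with the principal root. We take $k=n\omega_p/c$ and nonreflecting ends, and neglect the transit phase $n|\Delta|L/c$, which is of order $10^{-3}$ for the parameters of Ref.~\onlinecite{OK}. The coupled-wave equations for the forward and backward amplitudes are then
\begin{equation}
\frac{dE_\pm}{dz}=\pm i\kappa E_\mp,\qquad \kappa(\Delta)=\frac{kA}{n^2\delta_0}F(s).
\end{equation}
A field with no input, $E_+(0)=E_-(L)=0$, exists when $\cosh\kappa L=0$. The root $\kappa L=i\pi/2$ corresponds to $F(s)=i\eta$, with $\eta=\pi n^2\delta_0/(2kAL)$. It is solved by $s^2=(\eta^2+2i\eta)^{-1}-1$. For $\sigma={\rm Re}\,s>0$, the identity $2\sigma^2=|s^2|+{\rm Re}\,s^2$ yields
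\begin{equation}
2\sigma^2+1=\frac{1+\eta^2}{\eta\sqrt{\eta^2+4}}+\frac1{\eta^2+4}>\frac1{2\eta}.
\label{pole}
\end{equation}
The amplitude of this mode grows at the rate $\delta_0\sigma-\gamma$, so stability requires $\sigma\le\gamma/\delta_0$. On the positive axis $F$ decreases, and $F(\sigma)<1/(2\sigma^2+1)$ because $2\sigma\sqrt{\sigma^2+1}<2\sigma^2+1$. A stable grating thus has $F(\gamma/\delta_0)<2\eta$. This means $\kappa(0)L<\pi$, or
\begin{equation}
R<\tanh^2\pi<0.9926
\label{cap}
\end{equation}
for every modulation amplitude $\delta_0$.

For the choice $\delta_0=\gamma$ of Ref.~\onlinecite{OK}, Eq.~(\ref{pole}) places the threshold at $\eta=0.187$, where $R=0.971$. The reflectivity $R=0.99998$ quoted there corresponds to $\eta=0.075$ and a growth rate of $0.72\gamma$. Off resonance the coupling $\kappa$ becomes imaginary, and a standing wave can place its antinodes in the amplifying layers. The grating is then a gain-coupled distributed feedback laser.\cite{Kogelnik}

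We next ask how large an index is compatible with Eq.~(\ref{goal}). Consider any number of absorbing and inverted lines, of total strengths $a$ and $b$, with widths no smaller than $\gamma$. A broader Lorentzian is a normalized positive superposition of Lorentzians of width $\gamma$, so
\begin{equation}
\chi(\Delta)=\int\frac{d\mu(x)}{x-\Delta-i\gamma},\qquad\mu=\mu_a-\mu_b,
\label{class}
\end{equation}
where $\mu_a$ and $\mu_b$ are positive measures of weights $a$ and $b$. This form also covers the scalar response of coherently driven multilevel atoms, provided their whole spectrum is convolved with a Lorentzian of width $\gamma$. Indeed, by the Kubo formula, the spectral weight in a stationary state is the difference of two nonnegative dipole correlation spectra.

With $x=\gamma\tan(\theta/2)$ we have
\[
\frac1{x-i\gamma}=\frac{\sin\theta+i(1+\cos\theta)}{2\gamma}.
\]
By Eq.~(\ref{goal}), both $\chi''$ and its derivative vanish at $\Delta=0$. These two conditions read
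\begin{equation}
\int(1+\cos\theta)\,d\mu=\int\sin\theta\,(1+\cos\theta)\,d\mu=0 .
\label{moments}
\end{equation}
The second one gives
\begin{equation}
\chi'(0)=\frac1{2\gamma}\int\sin\theta\,d\mu=-\frac1{2\gamma}\int\sin\theta\cos\theta\,d\mu ,
\label{ident}
\end{equation}
and consequently
\begin{equation}
|\chi'(0)|\le\frac{a+b}{4\gamma}.
\label{bound1}
\end{equation}

A stronger limit holds when little inversion is available. Let $m$ be the mean of $|\cos\theta|$ with respect to $\mu_a+\mu_b$. The first condition in Eq.~(\ref{moments}) implies $m\ge w\equiv(a-b)/(a+b)$. The function $h(y)=y\sqrt{1-y^2}$ is concave on $[0,1]$, so Eq.~(\ref{ident}) and Jensen's inequality give $|\chi'(0)|\le(a+b)h(m)/2\gamma$. Since $h$ decreases for $y\ge1/\sqrt2$, we may replace $m$ by $w$ whenever $w\ge1/\sqrt2$. Thus
\begin{equation}
|\chi'(0)|\le\frac{\sqrt{ab}}{\gamma}\,\frac{a-b}{a+b}\quad\text{for}\quad\frac ab\ge3+2\sqrt2 .
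\label{bound2}
\end{equation}

Both limits are sharp. For a ladder with $\gamma_a=\gamma_b=\gamma$, Eq.~(\ref{match}) gives $|D|=\gamma(a-b)/\sqrt{ab}$, and Eq.~(\ref{chi0}) is then the equality case of Eq.~(\ref{bound2}). At $|D|=2\gamma$, where $a/b=3+2\sqrt2$, it also gives equality in Eq.~(\ref{bound1}). The structure of Eq.~(\ref{twosided}) has the same $a$ and $b$ at every point and sweeps the whole interval from $-\chi_0$ to $\chi_0$. No gain-free structure of the form (\ref{class}) with these strengths has a deeper modulation.

If gain is allowed, only the first condition in Eq.~(\ref{moments}) remains. The same argument with $\sqrt{1-y^2}$ in place of $h$ then gives $|\chi'(0)|\le\sqrt{ab}/\gamma$, which the matched ladder attains at $a=b$. Removing the gain therefore costs exactly a factor of two at fixed $a+b$, and almost nothing when $b\ll a$. For the same inverted strength $b$, our ladder with $|D|=2\gamma$ gives $|\chi_0|=(1+1/\sqrt2)\,b/\gamma$, compared with $b/\gamma$ for the matched ladder.

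A population pattern can be rewritten only as fast as the atoms are pumped. Stark shifts act faster, but we have seen that they require at least three lines. Three are sufficient if, as in the simple model of Ref.~\onlinecite{OK}, the control shifts the lines rigidly. Take an absorbing line with strength, width and center $(a,\gamma,\delta)$, and two inverted lines with
\[
\Big(\frac{qa}{\alpha},\frac\gamma\alpha,-\frac\delta\alpha\Big),\qquad
\Big(\frac{(1-q)a}{\beta},\frac\gamma\beta,\frac\delta\beta\Big).
\]
Here $\alpha>0$, $\beta>1$ and $q=(\beta-1)/(\alpha+\beta)$, and $\delta({\bf r})$ is set by the control intensity. The susceptibility is
\begin{equation}
\frac\chi a=\frac1{u_0-i\gamma}+\frac q{u_1+i\gamma}-\frac{1-q}{u_2-i\gamma},
\end{equation}
where $u_0=\delta-\Delta$, $u_1=\delta+\alpha\Delta$ and $u_2=\delta-\beta\Delta$. At the working frequency it is real for every $\delta$:
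\begin{equation}
\chi(0)=\frac{2qa\,\delta}{\delta^2+\gamma^2}.
\label{stark}
\end{equation}
To find $\chi''$ at other frequencies, put $g_j=1/(u_j-i\gamma)$, so that $\chi''=a\,{\rm Im}[g_0-qg_1-(1-q)g_2]$. Our choice of $q$ makes $u_0=qu_1+(1-q)u_2$, from which
\[
g_0-qg_1-(1-q)g_2=-q(1-q)(u_1-u_2)^2g_0g_1g_2 .
\]
Taking the imaginary part gives
\begin{equation}
\chi''=\frac{a\gamma(\alpha+1)(\beta-1)\,\Delta^2\,Q}{(u_0^2+\gamma^2)(u_1^2+\gamma^2)(u_2^2+\gamma^2)},
\end{equation}
where, with $P=\alpha\beta+\alpha-\beta$,
\begin{align*}
Q&=\gamma^2-u_0u_1-u_0u_2-u_1u_2\\
&=\gamma^2-3\delta^2+2(1+\beta-\alpha)\,\delta\Delta+P\Delta^2 .
\end{align*}
For $P>0$ this quadratic is nonnegative at all $\Delta$ exactly when
\begin{equation}
\delta^2\left[3+\frac{(1+\beta-\alpha)^2}{P}\right]\le\gamma^2 .
\label{range}
\end{equation}
Every Stark pattern within this range satisfies Eq.~(\ref{goal}) and is stable.

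The case $\alpha=1$, $\beta=3$ has a simple meaning. It is the ladder of Ref.~\onlinecite{OK}, with inverted strength $A=a/2$, in which the absorbing line is doubled and a narrow inverted line of strength $A/3$ is added. Equation (\ref{stark}) then coincides with the susceptibility of the matched ladder, but there is no gain for $|\delta|\le\gamma/\sqrt{12}$. This retains 53\% of the original modulation depth and removes the limit (\ref{cap}).

For a numerical comparison we apply the population scheme to the Er$^{3+}$:YAG model of Ref.~\onlinecite{OK}. Levels 1, 2 and 3 belong to $^4I_{15/2}$, $^4I_{9/2}$ and $^4G_{9/2}$. The parameters are $\gamma_{21}^{\rm rad}=45$~Hz, $\gamma_{32}^{\rm rad}=15$~Hz, $\gamma_{21}=0.3$~GHz, $\gamma_{32}=0.8$~GHz and $|D|=20$~GHz. The design given there has $\rho_2-\rho_1=0.0178$ and hence a peak-to-peak depth $2A/\gamma_{21}=5.34\times10^{-9}K$. Its reported index modulation is 3.3\%. Table~\ref{tab} lists the depths that follow from Eqs.~(\ref{match}) and (\ref{chi0}) in units of that depth, so that $K$ cancels.

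\begin{table}[h]
\caption{Peak-to-peak depth $|\chi_0|$ for a single ladder with $0\le f\le1$, relative to the design of Ref.~\onlinecite{OK}. The population of level 4 is neglected.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Inverted & $|D|$ (GHz) & $a/b$ & $(\bar\rho_1,\bar\rho_2,\bar\rho_3)$ & Depth\\
\hline
2-1 & 0.9 & 6.26 & $(0.486,\,0.514,\,0)$ & 0.75\\
3-2 & 20 & 1670 & $(0.9982,\,0,\,0.0018)$ & 0.42\\
3-2 & 2 & 19.7 & $(0.868,\,0,\,0.132)$ & 2.95\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first row keeps nearly the populations of Ref.~\onlinecite{OK}. Because the lines no longer have to be matched, it is better to let the strong ground-state transition absorb. At the natural separation this gives 42\% of the earlier depth with 0.18\% of the ladder population excited, instead of 51\%. At $|D|=2$~GHz the depth is almost three times the earlier one. The first and third rows assume a uniform static shift of level 2 by 9.55 and 9~GHz, respectively.

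These numbers compare two schemes within one idealized level model. We have not designed a pumping cycle for the real crystal, where the decay of the excited levels and possible gain on distant transitions would need separate study. The absence of net gain also does not remove spontaneous emission from the inverted line.

To summarize, a resonant index pattern can be free of absorption at the probe frequency and free of gain at all frequencies. Such a structure is stable in any geometry and escapes the lasing threshold that limits the reflectivity of a matched-ladder grating. It can be written by population transfer using two lines, or by Stark shifts using three. The population scheme attains the bounds (\ref{bound1}) and (\ref{bound2}), which hold for every gain-free, zero-absorption medium made of lines of width at least $\gamma$.

\end{document}
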